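# Sharp perturbed Kullback–Leibler bounds for Dirichlet processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perrault proved that the Kullback–Leibler tail bound $e^{-K}$ for the mean of a Dirichlet process remains valid when one unit of mass, or sometimes a little more, is removed from the base measure. We multiply the unit-mass bound by an explicit factor $\Psi(V)\le\min\{1,(2\pi V)^{-1/2}\}$, where $V$ is a tilted variance. This factor is optimal for every $V>0$, and we also give the optimal lower bound. When the base measure has a unit of mass at the maximum, the two bounds differ by a factor of at most $\min\{3,1+1/V\}$. We also prove an exact two-sided Gaussian bound with the optimal perturbation mass $1/2$. Finally, we strengthen the known bounds beyond unit mass and find the asymptotics of the largest admissible mass.

## 1. Setting and previous results

Let $X\sim\mathrm{DP}(\alpha\nu_0)$ on a compact metric space. Let $f$ be continuous and $f_{\min}<u<f_{\max}$. We study $\mathbb P(\int f\,dX\ge u)$.

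All measures on $\mathbb R$ below are finite and nonnegative with bounded support, and $|\mu|$ denotes total mass. For a gamma process $G$ with shape measure $\mu$, put

$$S_\mu=\int x\,G(dx),\qquad P(\mu)=\mathbb P(S_\mu\ge0),\qquad L_\mu(z)=\int\operatorname{Log}(1-zx)\,\mu(dx).$$

Then $\mathbb E e^{zS_\mu}=e^{-L_\mu(z)}$ whenever $x\operatorname{Re}z<1$ on the support of $\mu$. Also, $S_{\rho+\eta}$ is distributed as an independent sum $S_\rho+S_\eta$.

A Dirichlet process is a normalized gamma process, and it is independent of the normalizing total mass. Hence

$$\mathbb P\Big(\int f\,dX\ge u\Big)=P(\mu),\qquad\text{where $\mu$ is the image of $\alpha\nu_0$ under $f-u$.}$$

For $b>0$ and $\rho$ carried by $(-\infty,b]$, define

$$K_b(\rho)=\max_{0\le\lambda\le1/b}L_\rho(\lambda).$$

Take $b=f_{\max}-u$, and identify a perturbation $\eta\le\alpha\nu_0$ with its image under $f-u$. The dual formula of Honda and Takemura [10] gives

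$$K_b(\mu-\eta)=(\alpha-|\eta|)\,\mathcal K_{\inf}\Big(\frac{\alpha\nu_0-\eta}{\alpha-|\eta|},u,f\Big),$$

where $\mathcal K_{\inf}(\nu,u,f)=\inf\{\mathrm{KL}(\nu\|\nu'):\int f\,d\nu'\ge u\}$. This identity is used only to translate notation.

Let $\mu$ be carried by $[a,b]$, with $a<0<b$. The best previous results that I know are the following.

**Unit mass.** The main theorem of Perrault [1] states that

$$P(\mu)\le e^{-K_b(\mu-\eta)}\qquad\text{for all }\eta\le\mu\text{ with }|\eta|\le1.\tag{1}$$

**Beyond unit mass.** Let $\eta_0\le\mu$ be carried by $[v,b]$, where $v>0$. Put

$$A=|\eta_0|>0,\qquad B=|\mu|-A>0,\qquad w=\frac{|a|}{v+|a|}.\tag{2}$$

If $A\le1$, let $k_P=A$. Otherwise let $k_P\in(0,A)$ be the root of $w^k=w-(1-w)(A-k)/B$. Perrault [2] proved

$$P(\mu)\le e^{-K_b(\mu-\eta)},\qquad\eta=\text{the lowest $k$ units of mass of $\eta_0$},\quad k\le k_P.\tag{3}$$

This extends the second perturbed bound of [1], in which $\eta_0$ is an atom. It also extends the Beta bound of Henzi and Dümbgen [3].

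**Gaussian bounds.** Let $\bar\Phi$ be the standard normal tail. For $\rho$ carried by $[a,b]$, put

$$r(\rho)=-\operatorname{sgn}\Big(\int x\,d\rho\Big)\sqrt{2\max_{1/a\le\lambda\le1/b}L_\rho(\lambda)}.$$

Belomestny, Ménard, Naumov, Tiapkin and Valko [4] proved

$$(1+\varepsilon)^{-1}P(\rho+\delta_a)\le\bar\Phi(r(\rho))\le(1-\varepsilon)^{-1}P(\rho+\delta_b)\tag{4}$$

for finitely supported $\rho$ with mass at least $c_0\varepsilon^{-2}$ at both $a$ and $b$. Here $c_0$ is an absolute constant. For Beta and binomial laws, the version with $\varepsilon=0$ goes back to Alfers and Dinges [5]; see also [6].

**Integer masses.** If $\rho=\sum_{i=1}^n\delta_{1-x_i}$ with $x_i\ge0$, then $P(\rho+\delta_1)$ is Gaffke's statistic [7]. Ming, Ramdas, Shen, Wang and Waudby-Smith [8] proved

$$P(\rho+\delta_1)\le\min_k\binom nk\big/e_k(x)\le e^{-K_1(\rho)},\tag{5}$$

where $e_k$ is the $k$th elementary symmetric polynomial.

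## 2. New results

Let $\lambda=\lambda_b(\rho)$ be the smallest maximizer in the definition of $K_b(\rho)$. Define

$$V_b(\rho)=\int\Big(\frac{\lambda(1-\lambda b)x}{1-\lambda x}\Big)^2\rho(dx),$$

with $V_b(\rho)=0$ if $\lambda=1/b$. For $V\ge0$, put

$$\Psi(V)=\frac1\pi\int_0^\pi\cos^{4V}\frac\varphi2\,d\varphi=\frac{\Gamma(2V+\frac12)}{\sqrt\pi\,\Gamma(2V+1)},\qquad R(V)=e^{V/2}\,\bar\Phi(\sqrt V).$$

The function $\Psi$ is strictly decreasing, with $\Psi(0)=1$.

**Theorem 1 (optimal prefactor).** *Let $b>0$, let $\rho$ be carried by $(-\infty,b]$, and write $K=K_b(\rho)$ and $V=V_b(\rho)$.*

1. *If $\eta$ is carried by $(-\infty,b]$ and $|\eta|\le1$, then $P(\rho+\eta)\le\Psi(V)e^{-K}$.*
2. *If $\eta$ is carried by $[b,\infty)$ and $|\eta|\ge1$, then $P(\rho+\eta)\ge R(V)e^{-K}$.*
3. *For each $V>0$, the numbers $\Psi(V)$ and $R(V)$ are the supremum and infimum of $e^{K_b(\rho)}P(\rho+\delta_b)$ over all $\rho$ with $V_b(\rho)=V$.*
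4. *One has $\Psi(V)\le\min\{1,(2\pi V)^{-1/2}\}$ and $\Psi(V)/R(V)\le\min\{3,1+1/V\}$.*

Thus, under exactly the hypotheses of (1),

$$\boxed{\ \mathbb P\Big(\int f\,dX\ge u\Big)\le\Psi(V)\,\exp\Big\{-(\alpha-|\eta|)\,\mathcal K_{\inf}\Big(\frac{\alpha\nu_0-\eta}{\alpha-|\eta|},u,f\Big)\Big\}\ }$$

with $V=V_b(\mu-\eta)$. This is never worse than (1), and it is strictly better whenever $0<\lambda<1/b$. If $\alpha\nu_0(f=f_{\max})\ge1$, we may take $\eta=\delta_b$. The bound is then within a factor $\min\{3,1+1/V\}$ of the true probability.

**Theorem 2 (half-mass Gaussian bounds).** *Let $\rho$ be carried by $[a,b]$, with $a<0<b$. Let $\eta_-$ and $\eta_+$ have mass at least $\frac12$ and be carried by $(-\infty,a]$ and $[b,\infty)$ respectively. Then*

$$P(\rho+\eta_-)\le\bar\Phi(r(\rho))\le P(\rho+\eta_+).$$

*Neither inequality holds for all $\rho$ if $\frac12$ is replaced by a smaller constant.*

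Compared with (4), this removes $\varepsilon$, the endpoint conditions and the finite-support assumption, and it halves the perturbation. For a given $\mu$, even a diffuse one, take $\eta_-$ or $\eta_+$ to be its lowest or highest half unit of mass, provided that this half unit lies strictly on the corresponding side of $0$.

Next we strengthen (3). For $0\le k\le A$ and $0<t<1$, put $w_k=(A-k)/(A+B-k)$ and

$$g_k(t)=\inf_{0\le\ell<1/(1-t)}(1-\ell(1-t))^{-(A-k)}(1+\ell t)^{-B}=\begin{cases}1,&t\le w_k,\\[2pt]\big(\frac t{w_k}\big)^{A-k}\big(\frac{1-t}{1-w_k}\big)^B,&t>w_k.\end{cases}$$

A factor with exponent zero equals $1$. The function $g_k(t)$ is continuous and nonincreasing in $k$. Define

$$k^*=\max\{k\in[0,A]:\ \mathbb P(\mathrm{Beta}(A,B)\ge w)\le g_k(w)\}.$$

The set contains $0$ by Chernoff's bound.

**Theorem 3 (beyond unit mass).** *In the setting of (2), for every $k\in[0,k^*]$,*

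$$P(\mu)\le\exp\{-K_b(\mu-\tfrac kA\eta_0)\}.$$

*No larger function of $(A,B,w)$ can replace $k^*$. Moreover $k^*\ge k_P$, strictly if $A>1$.*

Since $\log(1-\lambda x)$ is nonincreasing in $x$, removing $\frac kA\eta_0$ gives an exponent at least as large as removing the lowest $k$ units of $\eta_0$. So Theorem 3 improves (3) in both the amount and the position of the removed mass.

**Theorem 4 (asymptotic exactness and the largest mass).** *Let $\nu$ be a probability measure on $[a,b]$ with negative mean and $b=\max\operatorname{supp}\nu>0$. Assume $\lambda_0:=\lambda_b(\nu)<1/b$. Let $\eta_k$ be the highest $k$ units of mass of $\alpha\nu$, and put $\rho_k=\alpha\nu-\eta_k$. As $\alpha\to\infty$:*

1. *The upper bound of Theorem 1 is asymptotically exact:*
$$P(\alpha\nu)\sim\Psi(V_b(\rho_1))\,e^{-K_b(\rho_1)}\sim\frac{e^{-K_b(\rho_1)}}{\sqrt{2\pi\alpha V_b(\nu)}}.$$
2. *Let $k_\alpha$ be the supremum of those $k$ such that $P(\alpha\nu)\le e^{-K_b(\alpha\nu-\eta)}$ for every $\eta\le\alpha\nu$ with $|\eta|\le k$. Then*
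$$k_\alpha\sim\frac{\log\alpha}{2\log\frac1{1-\lambda_0b}}.$$

The assumption $\lambda_0<1/b$ is equivalent to $\int b/(b-x)\,d\nu>1$. It holds if $\nu$ has an atom at $b$, or a density bounded away from zero near $b$. The asymptotic formula in part 1 is of classical Bahadur–Rao type [11]. The point is that a bound valid for every $\alpha$ attains it.

In this regime, (1) and (3) allow only bounded mass, and they exceed the true probability by a factor of order $\sqrt\alpha$ (see Section 7).

**Example.** Let $\mu=11\delta_1+30\delta_{-1}$, so that $P(\mu)=\mathbb P(\mathrm{Beta}(11,30)\ge\frac12)$. With $\eta=\delta_1$ we have $\lambda=\frac12$ and $V=\frac{10}3$. Rounded values, in units of $10^{-3}$, are:

| Bound (1) | Bound (5) | Bound (3) | Theorem 1, upper | True value | Theorem 1, lower |
|---|---|---|---|---|---|
| 5.3 | 4.4 | 3.6 | 1.15 | 1.11 | 0.96 |

I do not claim that Theorem 1 beats (5) at every input. In the setting of (5), however, Theorem 1 is two-sided, so no valid bound can beat it by more than the factor in part 4. Since Gaffke's statistic is a p-value for independent nonnegative observations with means at most one [9], so is $\Psi(V)e^{-K}$.

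**Method.** We integrate along the steepest-descent contour, on which the moment generating function is positive. This is a classical device in saddlepoint analysis [12], and Tang [13] used it to prove a sharp inequality for sums of exponentials. The new steps are the comparisons along this contour in Sections 4 and 5. Theorem 3 refines the Beta reduction of [1, 2] and the derivative comparison of [3].

## 3. Preliminaries

If $\eta$ is carried by $(-\infty,c]$, then $S_\eta$ is at most $c$ times the total mass of its gamma process. The reverse inequality holds if $\eta$ is carried by $[c,\infty)$. Gamma variables also increase stochastically with their shape. It therefore suffices to prove the inequalities of Theorem 1 for $\eta=\delta_b$, and those of Theorem 2 for $\eta_-=\frac12\delta_a$ and $\eta_+=\frac12\delta_b$.

Fix $a<0<b$. Call a measure on $[a,b]$ *regular* if it has finite support, charges both $a$ and $b$, and satisfies $\int x\,d\rho<0$. Every $\rho$ on $[a,b]$ with $\int x\,d\rho\le0$ is a weak limit of regular measures. To see this, round down to a fine grid, then add small atoms at $a$ and $b$ whose combined mean is negative.

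**Lemma 5.** *Suppose $\rho_n\to\rho$ weakly on $[a,b]$. Then $K_b(\rho_n)\to K_b(\rho)$, and $P(\rho_n+\kappa\delta_c)\to P(\rho+\kappa\delta_c)$ for $\kappa>0$ and $c\ne0$. If $\rho$ is not carried by $\{0\}$, then also $\lambda_b(\rho_n)\to\lambda_b(\rho)$ and $V_b(\rho_n)\to V_b(\rho)$.*

*Proof.* The probabilities converge because the characteristic functions converge and the limit law has no atoms.

We have $L_{\rho_n}\to L_\rho$ uniformly on compact subsets of $[0,1/b)$. These functions are concave and vanish at $0$. Hence, for each of the measures,

$$(1-\varepsilon)K_b\le\max_{[0,(1-\varepsilon)/b]}L\le K_b.$$

This gives convergence of $K_b$.

If $\rho$ is not carried by $\{0\}$, then $L_\rho$ is strictly concave. Write $\lambda$ and $\lambda_n$ for the maximizers. If $\lambda<t<t'<1/b$, then eventually $L_{\rho_n}(t)>L_{\rho_n}(t')$, so $\lambda_n<t'$. The same argument to the left of $\lambda$ gives $\lambda_n\to\lambda$.

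If $\lambda<1/b$, the integrands defining $V_b$ converge uniformly. If $\lambda=1/b$, then $\rho(\{b\})=0$. In that case the integrands are at most $1$ and tend to zero uniformly on $[a,b-\varepsilon]$. Thus $\limsup V_b(\rho_n)\le\rho([b-\varepsilon,b])$, which tends to $0$ with $\varepsilon$. ∎

For regular $\rho$, write $L=L_\rho$, $\lambda=\lambda_b(\rho)$ and $K=K_b(\rho)$. Then $0<\lambda<1/b$, $L'(\lambda)=0$ and $K>0$.

Let $\mathbb H$ be the open upper half-plane. For $z\in\mathbb H$ and $c\in\{a,b\}$, put

$$q_c(z)=\frac{1-|1-cz|}{c|z|}\in(-1,1).$$

**Lemma 6.** *For regular $\rho$ there is a smooth curve $z:(K,\infty)\to\mathbb H$ with $L(z(s))=s$ and $z(s)\to\lambda$ as $s\downarrow K$. For $c\in\{a,b\}$,*

$$P(\rho+\delta_c)=\frac1\pi\int_K^\infty e^{-s}\arg\frac{z(s)}{1-cz(s)}\,ds,\tag{6}$$

$$P(\rho+\tfrac12\delta_c)=\frac1\pi\int_K^\infty e^{-s}\arccos q_c(z(s))\,ds.\tag{7}$$

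*Proof.* **The curve.** On $\mathbb H$,

$$\operatorname{Im}L'(z)=-\operatorname{Im}z\int\frac{x^2}{|1-zx|^2}\,d\rho<0.$$

So for fixed $t>0$, the function $\xi\mapsto\operatorname{Im}L(\xi+it)$ decreases strictly from $\pi\rho([a,0))>0$ to $-\pi\rho((0,b])<0$. It has a unique zero $\xi(t)$, which is smooth in $t$ by the implicit function theorem.

For $\xi\in(1/a,1/b)$, we have $\operatorname{Im}L(\xi+it)/t\to L'(\xi)$ as $t\downarrow0$. Since $L'$ changes sign at $\lambda$, it follows that $\xi(t)\to\lambda$.

The real function $s(t)=L(\xi(t)+it)$ satisfies $s'/L'=\xi'+i$. Taking imaginary parts gives $s'\operatorname{Im}(1/L')=1$, so $s'>0$. Also $s(0+)=K$, and $s(t)\to\infty$ as $t\to\infty$ because $\operatorname{Re}L(z)\to\infty$ as $|z|\to\infty$. We parametrize the curve by $s$.

**Two primitives.** With the principal root $\omega=\sqrt{1-cz}$, define

$$F_1(z)=\operatorname{Log}\frac z{1-cz},\qquad F_{1/2}(z)=\operatorname{Log}\frac z{(1+\omega)^2}.$$

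For $z\in\mathbb H$, the first fraction lies in $\mathbb H$. So does the second, because $\operatorname{Im}\omega$ has the sign of $-c$ and

$$\frac z{(1+\omega)^2}=\frac{1-|\omega|^2-2i\operatorname{Im}\omega}{c\,|1+\omega|^2}.$$

This identity also shows that $\operatorname{Im}F_{1/2}=\arccos q_c$. For $\kappa\in\{\frac12,1\}$, the function $F_\kappa$ is holomorphic on $\mathbb H$ and near $\lambda$. It is real at $\lambda$, and $F_\kappa'(z)=(1-cz)^{-\kappa}/z$.

**Inversion.** Laplace inversion on $\operatorname{Re}z=\lambda$, together with conjugate symmetry, gives the absolutely convergent integral

$$P(\rho+\kappa\delta_c)=\frac1\pi\operatorname{Im}\int_\lambda^{\lambda+i\infty}e^{-L(z)}F_\kappa'(z)\,dz.$$

The integrand is $O(|z|^{-3/2})$ uniformly as $z\to\infty$ in $\mathbb H$. Its primitive therefore has a single limit at infinity, and we may integrate along $z(s)$ instead. This gives

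$$P(\rho+\kappa\delta_c)=\frac1\pi\int_K^\infty e^{-s}\,d\big[\operatorname{Im}F_\kappa(z(s))\big].$$

Integrate by parts. The boundary terms vanish, since $\operatorname{Im}F_\kappa$ is bounded and tends to $0$ at $\lambda$. ∎

A standard normal variable has the law of $\sqrt{2E}\cos\Theta$, where $E$ is unit exponential and $\Theta$ is independent and uniform on $[0,\pi]$. This gives a form of Craig's formula [14]:

$$\bar\Phi(\sqrt{2K})=\frac1\pi\int_K^\infty e^{-s}\arccos\sqrt{K/s}\,ds\qquad(K>0).\tag{8}$$

## 4. Proof of Theorem 2

Reflection $x\mapsto-x$ changes the sign of $r$, replaces the probabilities by their complements, and exchanges the two inequalities. We may therefore assume $\int x\,d\rho\le0$. Then $r(\rho)=\sqrt{2K_b(\rho)}$, and by Lemma 5 we may assume that $\rho$ is regular.

By (7) and (8), it suffices to prove

$$q_b(z(s))\le\sqrt{K/s}\le q_a(z(s))\qquad(s>K).\tag{9}$$

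Fix $z=z(s)$, $c\in\{a,b\}$ and $t\in(0,1/b)$, and write $q=q_c(z)$. Since $\operatorname{Im}z>0$, there is $\gamma\in\mathbb C$ with $\operatorname{Re}\gamma=q^2$ and $\operatorname{Re}(\gamma z)=t$. On $[a,b]$, define

$$h(x)=\log(1-tx)-\operatorname{Re}\big(\gamma\operatorname{Log}(1-zx)\big).$$

Then $h(0)=0$. Since $L(z)=s$ is real,

$$\int h\,d\rho=L(t)-q^2s.\tag{10}$$

Differentiation gives

$$h'(x)=-\frac t{1-tx}+\frac{t-q^2|z|^2x}{|1-zx|^2}=\frac{x\,N(x)}{(1-tx)|1-zx|^2},$$

where

$$N(x)=2t\operatorname{Re}z-t^2-q^2|z|^2-t(1-q^2)|z|^2x.$$

Squaring the identity $|1-cz|=1-cq|z|$ gives $2\operatorname{Re}z=2q|z|+c(1-q^2)|z|^2$. Therefore

$$N(x)=-(t-q|z|)^2+t(1-q^2)|z|^2(c-x).\tag{11}$$

**Case $c=b$.** If $q\le0$, the left inequality in (9) is trivial. Otherwise choose

$$t=q|z|=\frac{1-|1-bz|}b\in(0,1/b).$$

By (11), $N\ge0$ on $[a,b]$, so $h\ge0$. Now (10) gives $q^2s\le L(t)\le K$.

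**Case $c=a$.** Choose $t=\lambda$. By (11), $N\le0$ on $[a,b]$, so $h\le0$. Now (10) gives $q^2s\ge K>0$. Thus the continuous function $q_a(z(s))$ never vanishes. It tends to $1$ as $s\downarrow K$, so it is positive. This proves (9).

**Optimality.** Take $a=-1$, $b=1$, $\rho=n\delta_{-1}$ and $0<\kappa<\frac12$. Then $K=n\log2$, so $\bar\Phi(r(\rho))$ has order $n^{-1/2}2^{-n}$. On the other hand,

$$P(\rho+\kappa\delta_1)=\frac{\Gamma(n+\kappa)}{\Gamma(n)\Gamma(\kappa)}\int_{1/2}^1t^{\kappa-1}(1-t)^{n-1}dt=O(n^{\kappa-1}2^{-n}).$$

The right inequality therefore fails with mass $\kappa$ for large $n$. The reflected example, in which $r<0$, makes the left inequality fail. ∎

## 5. Proof of Theorem 1

Choose $a<0$ so that $\rho$ is carried by $[a,b]$. If $\int x\,d\rho\ge0$, then $\lambda=K=V=0$. Part 1 is then trivial, and Theorem 2 gives $P(\rho+\delta_b)\ge\frac12=R(0)$. Otherwise, by Lemma 5, we may assume that $\rho$ is regular.

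### Change of variables

Put

$$y(x)=\frac{\lambda(1-\lambda b)x}{1-\lambda x},\qquad y_0=\lambda b-1,\qquad y_1=\lambda b.$$

The image $m$ of $\rho$ under $y$ is carried by $I=[y_0,y_1]$. This interval has length one and contains $0$. Since $L'(\lambda)=0$,

$$\int y\,dm=0,\qquad\int y^2\,dm=V>0.$$

For $\sigma>0$, let $z=z(K+\sigma)$ and

$$p=\frac{\lambda(1-\lambda b)}{z-\lambda}=\xi-i\zeta,\qquad\zeta>0.$$

Direct calculation gives

$$1-\frac{y(x)}p=\frac{1-zx}{1-\lambda x},\qquad\frac{p-y_0}{p-y_1}=\frac{1-\lambda b}\lambda\cdot\frac z{1-bz}.$$

The first identity shows that

$$\sigma=\int\operatorname{Log}(1-y/p)\,dm.\tag{12}$$

The second turns (6) into

$$e^KP(\rho+\delta_b)=\frac1\pi\int_0^\infty e^{-\sigma}\theta(\sigma)\,d\sigma,\tag{13}$$

where

$$\theta=\arg\frac{p-y_0}{p-y_1}=\arctan\frac{\xi-y_0}\zeta+\arctan\frac{y_1-\xi}\zeta\in(0,\pi).$$

Also $\theta(\sigma)\to0$ as $\sigma\downarrow0$.

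### The lower bound

Apply Taylor's formula to (12) and use $\int y\,dm=0$:

$$\sigma=-\int\int_0^1\frac{y^2(1-t)}{(p-ty)^2}\,dt\,m(dy).\tag{14}$$

The imaginary part of $(p-ty)^{-2}$ has the sign of $\xi-ty$, and $ty\in I$. Since $\sigma$ is real and $V>0$, we must have $\xi\in I$.

The two arguments of $\arctan$ in the formula for $\theta$ are therefore nonnegative, with sum $1/\zeta$. Subadditivity and concavity of $\arctan$ on $[0,\infty)$ give

$$\arctan\frac1\zeta\le\theta\le2\arctan\frac1{2\zeta}.\tag{15}$$

Taking absolute values in (14) gives $\sigma\le V/(2\zeta^2)$. Hence

$$\theta\ge\arctan\sqrt{2\sigma/V}=\arccos\sqrt{\frac{V/2}{V/2+\sigma}}.$$

Insert this in (13), and use (8) with $V/2$ in place of $K$. The result is $e^KP(\rho+\delta_b)\ge R(V)$, which is part 2.

### The upper bound

Put

$$C=\frac1V\int\frac{y^2}{p-y}\,dm,\qquad T(\omega)=\frac1{(p-y_0)(p-y_1)\,\omega}.$$

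The derivative in $p$ of the right side of (12) is

$$\int\frac y{p(p-y)}\,dm=\frac1{p^2}\int\Big(y+\frac{y^2}{p-y}\Big)dm=\frac{VC}{p^2}.$$

Thus $dp/d\sigma=p^2/(VC)$. Since $y_1-y_0=1$,

$$V\theta'(\sigma)=\operatorname{Im}\Big[\Big(\frac1{p-y_0}-\frac1{p-y_1}\Big)\frac{p^2}C\Big]=-\operatorname{Im}\big[p^2\,T(C)\big].\tag{16}$$

Let $\Sigma$ be the convex hull of the circular arc $\{1/(p-y):y\in I\}$. Then $C\in\Sigma$, because $y^2\,m(dy)/V$ is a probability measure on $I$.

We claim that $T(\Sigma)=\Sigma$. The set $\Sigma$ is bounded by the arc and its chord. The full circle passes through $0$ but the arc does not, so $0\notin\Sigma$. For $y\in I$,

$$T\Big(\frac1{p-y}\Big)=\frac{y-y_0}{p-y_0}+\frac{y_1-y}{p-y_1}.$$

So $T$ maps the arc onto the chord. As $T$ is an involution, it also maps the chord onto the arc. It is thus a homeomorphism of the Riemann sphere preserving the Jordan curve $\partial\Sigma$. Its pole lies outside $\Sigma$, so $T(\Sigma)$ is bounded. This proves the claim.

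In particular, $T(C)$ is a convex combination of points $1/(p-y)$ with $y\in I$. Each of them satisfies

$$-\operatorname{Im}\frac{p^2}{p-y}=-\operatorname{Im}\Big(p+y+\frac{y^2}{p-y}\Big)=\zeta-\frac{y^2\zeta}{|p-y|^2}\le\zeta.$$

By (16) and (15),

$$V\theta'\le\zeta\le\tfrac12\cot(\theta/2).$$

Hence the derivative of $-4V\log\cos(\theta/2)$ with respect to $\sigma$ is at most $1$. Since $\theta(0+)=0$,

$$\sigma\ge-4V\log\cos(\theta(\sigma)/2).$$

Finally, (13) and Fubini's theorem give

$$e^KP(\rho+\delta_b)=\frac1\pi\int_0^\pi\int_0^\infty e^{-\sigma}\mathbf 1\{\theta(\sigma)>\varphi\}\,d\sigma\,d\varphi\le\frac1\pi\int_0^\pi\cos^{4V}\frac\varphi2\,d\varphi.$$

This is part 1.

### Optimality

By scaling, take $b=1$. Fix $V>0$.

For the supremum, let $\rho=n(\delta_1+\delta_{-M})$ with $M>1$ and real $n>0$. Then

$$\lambda=\frac{M-1}{2M},\qquad e^K=\Big(\frac{(M+1)^2}{4M}\Big)^n,\qquad V_1(\rho)=2n\lambda^2.$$

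Choose $n=V/(2\lambda^2)$ and let $M\to\infty$, so that $n\to2V$. We have

$$P(\rho+\delta_1)=\mathbb P\Big(\mathrm{Beta}(n,n+1)\le\frac1{M+1}\Big)\sim\frac{\Gamma(2n+1)}{\Gamma(n+1)^2}(M+1)^{-n}.$$

The duplication formula now gives $e^KP(\rho+\delta_1)\to\Psi(V)$.

For the infimum, let $\rho=\frac n2\big((1-\lambda)\delta_1+(1+\lambda)\delta_{-1}\big)$ with $0<\lambda<1$. Its maximizer is $\lambda$, and $V_1(\rho)=n\lambda^2(1-\lambda)/(1+\lambda)$. Choose $n$ to make this equal to $V$, and let $\lambda\downarrow0$. Then $K\to V/2$.

The variable $S_{\rho+\delta_1}$ is a difference of independent gamma variables, with mean $1-n\lambda$ and variance $n+1$. By the central limit theorem, $P(\rho+\delta_1)\to\bar\Phi(\sqrt V)$. This proves part 3.

### The ratio of the bounds

The inequality $\cos x\le e^{-x^2/2}$ on $[0,\pi/2]$ gives $\Psi(V)\le(2\pi V)^{-1/2}$. The standard Mills-ratio bound gives

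$$R(V)\ge\frac{\sqrt V}{\sqrt{2\pi}\,(1+V)}.\tag{17}$$

Together these yield $\Psi/R\le1+1/V$.

The formula $R(V)=(2\pi)^{-1/2}\int_0^\infty e^{-t\sqrt V-t^2/2}dt$ shows that $R(V)$ decreases and $\sqrt V R(V)$ increases. So $\min\{1,(2\pi V)^{-1/2}\}/R(V)$ is largest at $V=1/(2\pi)$. At that point

$$R(V)\ge\bar\Phi(\sqrt V)\ge\frac12-\frac1{2\pi}>\frac13.$$

This proves part 4. ∎

## 6. Proof of Theorem 3

Fix $k\le k^*$, and put $H(t)=\mathbb P(\mathrm{Beta}(A,B)\ge t)$.

**Step 1: $H(t)\le g_k(t)$ for all $t\in(0,w]$.** This is trivial for $t\le w_k$. On $(w_k,1)$, the difference $D=H-g_k$ satisfies

$$D'=|H'|\,(J-1),\qquad J(t)=\frac{g_k'(t)}{H'(t)}=c\,(t-w_k)\,t^{-k},$$

for a constant $c>0$. The derivative $J'$ has the sign of the affine function $(1-k)t+kw_k$, which is nonnegative at $w_k$. So $J$ is first nondecreasing and then nonincreasing, where either phase may be absent.

We know that $D(w_k+)\le0$, $D(w)\le0$ and $D(1-)=0$. Suppose $D(t_1)>0$ for some $t_1\in(w_k,w)$. Then $J>1$ somewhere in $(w_k,t_1)$, and $J<1$ somewhere in $(t_1,w)$. It follows that $J<1$ on $[w,1)$. Hence $D(w)>D(1-)=0$, a contradiction.

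**Step 2: conditioning.** Split the gamma process into independent parts with shapes $\eta_0$ and $\mu-\eta_0$. In distribution,

$$S_\mu=\Gamma_AU+\Gamma_BW.$$

Here $\Gamma_A$ and $\Gamma_B$ are the total masses, and $U\in[v,b]$ and $W\in[a,b]$ are the means of the normalized parts. All four variables are independent.

For $0\le\lambda<1/b$, we claim that

$$\mathbb P(S_\mu\ge0\mid U,W)\le(1-\lambda U)^{-(A-k)}(1-\lambda W)^{-B}.\tag{18}$$

If $W\ge0$, the right side is at least $1$. If $W<0$, the left side equals $H(t)$ with $t=|W|/(U+|W|)\le w$. Apply Step 1, and take $\ell=\lambda(U+|W|)$ in the infimum defining $g_k(t)$. This proves (18).

**Step 3: averaging.** Integrating out the gamma variables in the moment generating functions gives

$$\mathbb E(1-\lambda U)^{-A}=e^{-L_{\eta_0}(\lambda)},\qquad\mathbb E(1-\lambda W)^{-B}=e^{-L_{\mu-\eta_0}(\lambda)}.$$

By Jensen's inequality, $\mathbb E(1-\lambda U)^{-(A-k)}\le e^{-(1-k/A)L_{\eta_0}(\lambda)}$. Taking expectations in (18) therefore gives

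$$P(\mu)\le\exp\{-L_{\mu-(k/A)\eta_0}(\lambda)\}.$$

Optimizing over $\lambda$ proves the bound.

**Optimality.** Take $\mu=A\delta_b+B\delta_a$, $\eta_0=A\delta_b$ and $v=b$. The bound is then exactly $H(w)\le g_k(w)$, which fails for $k\in(k^*,A]$.

**Comparison with $k_P$.** The Beta lemma of [2] states that $H(w)\le H(w_k)\,g_k(w)$ whenever $k\le k_P$ and $w>w_k$. If $w\le w_k$, then $H(w)<1=g_k(w)$. Thus $k^*\ge k_P$.

If $A>1$, then $k_P<A$, so $w_{k_P}>0$ and $H(w_{k_P})<1$. Hence $H(w)<g_{k_P}(w)$, and continuity in $k$ gives $k^*>k_P$. ∎

## 7. Proof of Theorem 4

The negative mean gives $\lambda_0>0$, so $V_b(\nu)>0$. Multiplying a measure by a positive constant leaves $\lambda_b$ unchanged and multiplies $K_b$ and $V_b$ by that constant.

Suppose $1\le k=o(\alpha)$. Then $\rho_k/\alpha\to\nu$, and the support of $\eta_k$ shrinks to $\{b\}$. Lemma 5 gives $\lambda_b(\rho_k)\to\lambda_0$ and $V_b(\rho_k)\sim\alpha V_b(\nu)$.

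**Part 1.** Let $b_\alpha=\min\operatorname{supp}\eta_1$, so that $b_\alpha\to b$. Apply the upper bound of Theorem 1 with $b$, and the lower bound with $b_\alpha$:

$$R(V_{b_\alpha}(\rho_1))\,e^{-K_{b_\alpha}(\rho_1)}\le P(\alpha\nu)\le\Psi(V_b(\rho_1))\,e^{-K_b(\rho_1)}.$$

For large $\alpha$, the point $\lambda=\lambda_b(\rho_1)$ is interior to $[0,1/b]$. By concavity it is also the maximizer on $[0,1/b_\alpha]$. So the two exponents are equal, and

$$\frac{V_{b_\alpha}(\rho_1)}{V_b(\rho_1)}=\Big(\frac{1-\lambda b_\alpha}{1-\lambda b}\Big)^2\to1.$$

By Theorem 1 and (17), both $R(V)$ and $\Psi(V)$ are asymptotic to $(2\pi V)^{-1/2}$. Part 1 follows.

**Part 2.** For $0\le\lambda<1/b$, the function $-\log(1-\lambda x)$ is nondecreasing in $x$, and nonnegative for $x\ge0$. So for large $\alpha$, the measure $\eta_k$ maximizes $K_b(\alpha\nu-\eta)$ among all $\eta\le\alpha\nu$ with $|\eta|\le k$.

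Put

$$\Delta(\lambda)=L_{\rho_k}(\lambda)-L_{\rho_1}(\lambda)=-\int\log(1-\lambda x)\,d(\eta_k-\eta_1).$$

Evaluating at the two maximizers gives

$$\Delta(\lambda_b(\rho_1))\le K_b(\rho_k)-K_b(\rho_1)\le\Delta(\lambda_b(\rho_k)).$$

Therefore

$$K_b(\rho_k)-K_b(\rho_1)=(k-1)\Big(\log\frac1{1-\lambda_0b}+o(1)\Big).\tag{19}$$

By part 1, $-\log P(\alpha\nu)=K_b(\rho_1)+\frac12\log\alpha+O(1)$. Take $k=c\log\alpha$. For large $\alpha$, the inequality $P(\alpha\nu)\le e^{-K_b(\rho_k)}$ holds if $c\log\frac1{1-\lambda_0b}<\frac12$, and fails if this quantity exceeds $\frac12$. This proves part 2. ∎

**The earlier bounds in this regime.** Put $\beta=\int(x-a)\,d\nu/|a|<1$. For any choice of $\eta_0$ in (2), Markov's inequality gives $A/\alpha\le\beta w$. If $A>1$, the equation defining $k_P$ yields

$$w^{k_P-1}\ge1-\frac{(1-w)A}{wB}\ge\frac{1-\beta}{1-\beta w}.$$

Taking logarithms,

$$(k_P-1)\log\frac1w\le\frac{\beta(1-w)}{1-\beta}\le\frac\beta{1-\beta}\log\frac1w.$$

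So $k_P\le1/(1-\beta)$, uniformly in $\alpha$ and $\eta_0$. By (19), the exponents in (1) and (3) exceed $K_b(\rho_1)$ by at most a constant. Even when optimized, those bounds therefore exceed $P(\alpha\nu)$ by a factor of order $\sqrt\alpha$. For Theorem 1, the corresponding ratio tends to $1$.
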